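\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Av}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}

\title{A note on phase coexistence in the Ising model\\ with an arbitrary external field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the ferromagnetic Ising model on $\Z^d$ with an arbitrary external field, of mixed signs and with no invariance property, we prove that raising the field by any $\delta>0$ outweighs every change of boundary condition, up to an error exponentially small in the distance to the boundary. This holds in every dimension and at every temperature. Consequently, for each field configuration, the Gibbs state is unique for all but countably many uniform shifts of the field. The classical proofs of such statements use the pressure and need some form of translation invariance. Ours uses two replicas to pass to a random cluster model in a constant field. We also show that, among graphs of bounded degree, the uniqueness statement holds exactly for those with no nonamenable subgraph. For the random field Ising model we obtain polynomial decay of the boundary influence wherever the magnetization is H\"older continuous. We do not obtain exponential decay at a fixed field.
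\end{abstract}

\maketitle

\section{Introduction and results on $\Z^d$}

\subsection{Overview}
A basic form of the Gibbs phase rule says that the phases of a ferromagnet can coexist only at countably many values of the magnetic field. For the homogeneous Ising model this follows from the theorem of Lebowitz and Martin-L\"of \cite{LM72} that uniqueness is equivalent to differentiability of the pressure, which is convex. Arguments of this type have been extended to randomly diluted lattices \cite{Geo81,HSS00}, to the random field Ising model (RFIM) \cite{AW90} and to amenable quasi-transitive graphs \cite{JS99}. Jonasson and Steif \cite{JS99} showed that the rule fails on nonamenable graphs.

These arguments control spatial averages, and they need an invariance assumption to say anything about a given site. Without invariance, uniqueness is known for fields that are positive and not too small at infinity \cite{BC10,BCCP15}, and for all fields above the critical temperature \cite{DSS23}. We know of no result for general fields of mixed signs at low temperature. The difficulty is that such fields can produce phase transitions on sets of density zero, which the pressure does not detect. In this paper we prove the phase rule for every field on $\Z^d$, with quantitative bounds (Theorems \ref{thmunique}--\ref{thmRFIM}), and we determine the graphs of bounded degree on which it holds (Theorems \ref{thmchar} and \ref{thmwidth}).

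The closest earlier work in method concerns the planar RFIM. Aizenman and Peled \cite{AP19}, Ding and Xia \cite{DX21} and Aizenman, Harel and Peled \cite{AHP20} all weigh the gain from a shift of the field on a disagreement set against the cost of its boundary. We use the same balance, in a form that holds for each fixed field and can be iterated along nested sets (Lemma \ref{lemiso}).

An important open problem for the RFIM with $d\geq3$ is whether the boundary influence decays exponentially throughout the interior of the uniqueness region. Our results fall short of this. The exponential bound of Theorem \ref{thmexp} compares two slightly different fields, and at a fixed field we obtain only the rate $1/L$. Remark \ref{remlayers} shows that this rate cannot be improved for general stationary disorder.

The rest of this section contains the definitions and the results on $\Z^d$. Section \ref{secgeneral} states the results for general graphs and outlines the proofs. The two-replica representation is developed in Section \ref{secreplica}. The theorems are proved in Section \ref{seccomp} and Corollary \ref{cordec} in Section \ref{seccor}.

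\subsection{Definitions}
Let $G=(V,E)$ be an infinite connected graph with degrees at most $\kappa<\infty$. For a finite $\Lambda\subseteq V$, write $\partial\Lambda$ for the set of vertices outside $\Lambda$ that have a neighbor in $\Lambda$, and $E_\Lambda$ for the set of edges with at least one endpoint in $\Lambda$. Fix $\beta\in(0,\infty)$, couplings $J\in[0,\beta]^E$ and a field $h\in\R^V$. The Ising measure with boundary condition $\eta\in\{-1,+1\}^{\partial\Lambda}$ is
\begin{equation}\label{eqIsing}
P^h_{\Lambda,\eta}(\sigma)\propto\exp\Big[\sum_{\{x,y\}\in E_\Lambda}J_{xy}\sigma_x\sigma_y+\sum_{x\in\Lambda}h_x\sigma_x\Big],\qquad\sigma\in\{-1,+1\}^\Lambda,
\end{equation}
where $\sigma=\eta$ on $\partial\Lambda$. Its expectation is $\langle\cdot\rangle^h_{\Lambda,\eta}$. The usual model at inverse temperature $\beta$ has $J\equiv\beta$. For $t\in\R$, the \textbf{shifted field} $h+t$ takes the value $h_x+t$ at $x$.

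We write $\preceq$ for stochastic domination and use the following standard consequences of the FKG and Holley inequalities (see \cite{GHM01}). The measure $P^h_{\Lambda,\eta}$ is stochastically increasing in $h$ and $\eta$. As $\Lambda\uparrow V$, the measures $P^h_{\Lambda,+}$ decrease to a Gibbs state $\mu^+_h$ and the measures $P^h_{\Lambda,-}$ increase to a Gibbs state $\mu^-_h$. Every Gibbs state lies between these two. Setting
\begin{equation}
m^\pm_x(t):=\mu^\pm_{h+t}(\sigma_x),
\end{equation}
the Gibbs state for $h+t$ is unique if and only if $m_x^+(t)=m_x^-(t)$ for all $x$. The set of $t$ for which it is not unique is called the \textbf{coexistence set} of $(J,h)$.

On $\Z^d$ we put $\Lambda_L:=[-L,L]^d\cap\Z^d$, $\Lambda_L(x):=x+\Lambda_L$ and
\begin{equation}
\varepsilon_L(\delta):=(2L+1)^d\Big(1+\frac{\delta}{2\beta}\Big)^{-L}.
\end{equation}

\subsection{Results on $\Z^d$}
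In this subsection $G=\Z^d$ with $d\geq1$, and $\beta$ is arbitrary. Our first main result is:

\begin{theorem}\label{thmunique}
For every $J\in[0,\beta]^E$ and every $h\in\R^{\Z^d}$,
\begin{equation}\label{eqdom}
\mu^+_h\preceq\mu^-_{h+\delta}\qquad\text{for all }\delta>0,
\end{equation}
and the coexistence set is countable. Moreover, at each $t$ where $m_0^+$ is differentiable, and hence for almost every $t$,
\begin{equation}\label{eqrate}
\limsup_{L\to\infty}\frac{L}{\log L}\Big[\langle\sigma_0\rangle^{h+t}_{\Lambda_L,+}-\langle\sigma_0\rangle^{h+t}_{\Lambda_L,-}\Big]\leq4(d+1)\beta\,(m_0^+)'(t).
\end{equation}
\end{theorem}

This follows from a finite volume bound that is uniform in the field.

\begin{theorem}\label{thmexp}
Let $\Delta\subseteq\Lambda$ be finite subsets of $\Z^d$ with $\Lambda_L(x)\subseteq\Lambda$ for all $x\in\Delta$. For all $J$, $h$ and $\delta>0$, all boundary conditions $\eta,\eta'$, and every increasing event $\cA$ depending on the spins in $\Delta$,
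\begin{equation}
P^h_{\Lambda,\eta}(\cA)\leq P^{h+\delta}_{\Lambda,\eta'}(\cA)+|\Delta|\,\varepsilon_L(\delta).
\end{equation}
\end{theorem}

The error depends on $\delta$ and $\beta$ only through $\delta/\beta$. If the field is measured in units of energy, it is therefore the same at all temperatures.

Now let $(J,h)$ be random, with a translation invariant law and expectation $\Av$. This includes the RFIM, in which $J\equiv\beta$ and the $h_x$ are i.i.d. Define the \textbf{magnetization} and the \textbf{boundary influence} by
\begin{equation}
M(t):=\Av\,m_0^+(t),\qquad I_L(t):=\Av\Big[\langle\sigma_0\rangle^{h+t}_{\Lambda_L,+}-\langle\sigma_0\rangle^{h+t}_{\Lambda_L,-}\Big].
\end{equation}

\begin{theorem}\label{thmRFIM}
Let $t\in\R$, $\alpha\in(0,1]$ and $K<\infty$, and suppose that
\begin{equation}\label{eqHolder}
M(t+\delta)-M(t-\delta)\leq K\delta^\alpha\qquad\text{for all }\delta>0.
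\end{equation}
Then there is $C=C(d,\beta,K)<\infty$ such that $I_L(t)\leq CL^{-\alpha}$ for all $L\geq1$. In particular, $I_L(t)=O(1/L)$ for almost every $t$.
\end{theorem}

\begin{remark}
Integration over the field, as in \cite{SS95}, gives $\int I_L(t)\,dt=O(1/L)$, which says nothing about a prescribed $t$. Theorem \ref{thmRFIM} applies to every $t$, including a critical one, and it has a converse. Since covariances of spins are at most $1$, we have $M(t+\delta)-M(t-\delta)\leq I_L(t)+2\delta|\Lambda_L|$. Thus $I_L(t)$ decays at least as fast as some power of $L$ if and only if $M$ is H\"older continuous at $t$.
\end{remark}

\begin{remark}\label{remlayers}
Neither countability in Theorem \ref{thmunique} nor the rate $1/L$ in Theorem \ref{thmRFIM} can be improved when $d\geq3$. Let $\beta$ be large, put $J=\beta$ on the edges parallel to the first two axes and $J=0$ elsewhere, and let $h$ be constant on each of the resulting planes, with independent values uniform on $[-1,1]$. Each plane has two phases at the shift that cancels its field, so the coexistence set is almost surely dense in $[-1,1]$. For $|t|\leq1/2$ and $L\geq1$, the event $|h_0+t|\leq1/(2L+1)$ has probability $1/(2L+1)$. A contour of length $\ell$ in $[-L,L]^2$ encloses at most $(2L+1)\ell/2$ sites, so on this event its Peierls weight is at most $e^{-(2\beta-1)\ell}$. Hence $I_L(t)\geq1/(2L+1)$.
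\end{remark}

Theorem \ref{thmexp} also gives a decoupling inequality for the RFIM. It requires no assumption on the temperature or on the law of the field.

\begin{corollary}\label{cordec}
Consider the RFIM. Let $\cA_1,\cA_2$ be increasing events depending on finite sets $\Delta_1,\Delta_2$ at $\ell^\infty$ distance at least $2L+2$. Then for all $\delta>0$,
\begin{equation}
\Av\,\mu^+_h(\cA_1\cap\cA_2)\leq\Av\,\mu^-_{h+\delta}(\cA_1)\;\Av\,\mu^-_{h+\delta}(\cA_2)+(|\Delta_1|+|\Delta_2|)\,\varepsilon_L(\delta).
\end{equation}
\end{corollary}

\section{Results for general graphs}\label{secgeneral}

\subsection{Results for general graphs}
For a subgraph $H$ of $G$ and a set $A$ of its vertices, let $\partial_HA$ be the set of edges of $H$ with exactly one endpoint in $A$. Define
\begin{equation}
i(H):=\inf_{0<|A|<\infty}\frac{|\partial_HA|}{|A|},\qquad\iota(G):=\sup_Hi(H),
\end{equation}
where the supremum is over all infinite subgraphs. Such a subgraph is \textbf{nonamenable} if its Cheeger constant $i(H)$ is positive. Note that $\iota(G)\leq\kappa-1$, and that $\iota(G)=0$ if $G$ has subexponential growth.

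\begin{theorem}\label{thmchar}
The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ has no nonamenable subgraph.
\item The domination \eqref{eqdom} holds for all $\beta$, $J$ and $h$.
\item The coexistence set is countable for all $\beta$, $J$ and $h$.
\end{enumerate}
\end{theorem}

On any graph we can determine the shift needed to overcome the boundary condition, up to an error that does not depend on $\beta$. Let
\begin{equation}
\delta_*(G,\beta):=\inf\big\{\delta>0:\mu_h^+\preceq\mu^-_{h+\delta}\text{ for all }J\in[0,\beta]^E\text{ and }h\in\R^V\big\}.
\end{equation}

\begin{theorem}\label{thmwidth}
With $\iota=\iota(G)$, we have for every $\beta>0$
\begin{equation}\label{eqwidth}
2\beta\iota-\log(4e\kappa)\leq\delta_*(G,\beta)\leq2\beta\iota+\frac{\iota}{2}\log\frac{e\kappa}{\iota},
\end{equation}
where the right side is $0$ when $\iota=0$.
\end{theorem}

The lower bound in \eqref{eqwidth} and the implication (iii)$\Rightarrow$(i) are essentially due to Jonasson and Steif \cite{JS99}. We include their short proof for completeness.

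\subsection{Ideas of the proofs}
We take independent configurations $\sigma$ and $\sigma'$, the first with field $h$ and plus boundary condition, the second with field $h+\delta$ and minus boundary condition. Given $\sigma+\sigma'$, their difference is an Ising model on a subgraph, in the constant field $\delta$; the field $h$ has dropped out. In its random cluster representation, the boundary conditions act only through the cluster of the boundary (Lemma \ref{lemcompare}). This cluster has the sign opposite to the field. As a result, its expected volume in a set is at most $2\beta/\delta$ times the expected number of edges by which it can enter that set (Lemma \ref{lemiso}). The expected volume in nested boxes must then grow exponentially, which on $\Z^d$ forces it to be very small at the center. On general graphs, a counting argument shows that a large boundary cluster would produce a nonamenable subgraph (Lemmas \ref{lemcount} and \ref{lemgeom}).

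\section{Reduction to a constant field}\label{secreplica}

The representation in this section combines the duplicate variables of Lebowitz \cite{Leb74} and Percus \cite{Per75} with the Edwards--Sokal coupling \cite{ES88}. For two replicas in the same field it was used by Chayes, Machta and Redner \cite{CMR98}. It is closely related to the exchange of disagreement clusters in \cite{vdB93,She05,AHP20}.

Fix a finite $\Lambda\subseteq V$ and $\delta\geq0$. Let $\sigma$ and $\sigma'$ be independent, with laws $P^h_{\Lambda,+}$ and $P^{h+\delta}_{\Lambda,-}$, and set
\begin{equation}
s:=\frac{\sigma'+\sigma}{2},\qquad\tau:=\frac{\sigma'-\sigma}{2},\qquad D:=\{x\in\Lambda:s_x=0\}.
\end{equation}
Thus $\tau=\pm1$ on $D$, $\tau=0$ on $\Lambda\setminus D$ and $\tau=-1$ on $\partial\Lambda$. Let $U_e$, $e\in E_\Lambda$, be independent uniform variables on $[0,1]$, independent of $(\sigma,\sigma')$. Call $e=\{x,y\}$ \textbf{open}, and write $\omega_e=1$, if
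\begin{equation}
\tau_x\tau_y=1\quad\text{and}\quad U_e<1-e^{-4J_e}.
\end{equation}
Otherwise $\omega_e=0$. We write $\PP$ and $\EE$ for the joint law and its expectation. The \textbf{boundary cluster} $\cC$ is the set of vertices of $\Lambda$ joined to $\partial\Lambda$ by an open path, and
\begin{equation}
p(x)=p_\Lambda^{h,h+\delta}(x):=\PP(x\in\cC\cup\partial\Lambda).
\end{equation}

Let $E_D'$ be the set of edges of $E_\Lambda$ with both endpoints in $D\cup\partial\Lambda$. We have
\begin{equation}
\sigma_x\sigma_y+\sigma'_x\sigma'_y=2s_xs_y+2\tau_x\tau_y,\qquad h_x\sigma_x+(h_x+\delta)\sigma'_x=(2h_x+\delta)s_x+\delta\tau_x.
\end{equation}
Therefore, given $s$, the law of $(\tau,\omega)\in\{-1,+1\}^D\times\{0,1\}^{E_D'}$ is proportional to
\begin{equation}\label{eqW}
W(\tau,\omega):=\prod_{x\in D}e^{\delta\tau_x}\prod_{e=\{x,y\}:\,\omega_e=1}(e^{4J_e}-1)\,1\{\tau_x=\tau_y\}.
\end{equation}
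In particular, given $s$ and $\omega$, we have $\tau=-1$ on $\cC$. The other open clusters in $D$ have independent signs, and one with $n$ vertices is positive with probability $e^{\delta n}/(2\cosh\delta n)\geq1/2$.

\begin{lemma}\label{lemcompare}
If $\cA$ is an increasing event depending on the spins in $\Delta\subseteq\Lambda$, then
\begin{equation}\label{eqcompare}
P^h_{\Lambda,+}(\cA)\leq P^{h+\delta}_{\Lambda,-}(\cA)+\sum_{x\in\Delta}p_\Lambda^{h,h+\delta}(x).
\end{equation}
Furthermore, for $x\in\Lambda$,
\begin{equation}\label{eqpinfl}
\max\big\{p_\Lambda^{h,h+\delta}(x),\,p_\Lambda^{h-\delta,h}(x)\big\}\leq p_\Lambda^{h,h}(x)=\frac12\Big[\langle\sigma_x\rangle^h_{\Lambda,+}-\langle\sigma_x\rangle^h_{\Lambda,-}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Condition on $s$ and $\omega$, and suppose that $\cC\cap\Delta=\emptyset$. By the description of the signs above, the restriction of $\tau$ to $\Delta$ stochastically dominates that of $-\tau$. Since $\sigma=s-\tau$ and $\sigma'=s+\tau$, the conditional probability of $\{\sigma\in\cA\}$ is at most that of $\{\sigma'\in\cA\}$. Hence $\PP(\sigma\in\cA)-\PP(\sigma'\in\cA)\leq\PP(\cC\cap\Delta\neq\emptyset)$, which gives \eqref{eqcompare}.

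When $\delta=0$ the signs outside $\cC$ are fair, so $\EE[\sigma_x-\sigma_x']=-2\EE\tau_x=2\PP(x\in\cC)$. This is the equality in \eqref{eqpinfl}. For the inequality, note that $x\in\cC$ if and only if there is a path from $x$ to $\partial\Lambda$ along which $\sigma=+1$, $\sigma'=-1$ and $U_e<1-e^{-4J_e}$. This event is increasing in $\sigma$ and decreasing in $\sigma'$. By independence, its probability does not increase when we lower the field of $\sigma$ or raise the field of $\sigma'$.
\end{proof}

The next lemma is the main estimate of the paper.

\begin{lemma}\label{lemiso}
For every $A\subseteq\Lambda$,
\begin{equation}\label{eqiso}
\delta\sum_{x\in A}p(x)\leq2\sum_{\{x,y\}\in E:\,x\in A,\,y\notin A}J_{xy}\,p(y).
\end{equation}
\end{lemma}

\begin{proof}
Condition on $s$. Let $\mathcal{R}$ consist of $\partial\Lambda$ and all vertices joined to $\partial\Lambda$ by an open path that avoids $A$. Fix a possible value $R$ of $\mathcal{R}$, and let $E_1$ be the set of edges of $E_D'$ with an endpoint in $R$ and no endpoint in $A$. The event $\{\mathcal{R}=R\}$ is determined by the states of the edges in $E_1$. It forces $\tau=-1$ on $R$, and it forces each edge of $E_1$ with only one endpoint in $R$ to be closed.

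Put $D_2:=D\setminus R$ and $E_2:=E_D'\setminus E_1$. The edges of $E_2$ that meet $R$ are precisely those joining $R$ to $A\cap D$; call this set $F$. For $(\tau,\omega)\in\{-1,+1\}^{D_2}\times\{0,1\}^{E_2}$, let $W^\pm(\tau,\omega)$ be the product \eqref{eqW} restricted to $D_2$ and $E_2$, evaluated with $\tau=\pm1$ on $R$. Let $Z^\pm$ be the sum of $W^\pm$ over all such pairs. By the previous paragraph, the conditional law of the variables in $D_2$ and $E_2$, given $s$ and $\{\mathcal{R}=R\}$, is $W^-/Z^-$. Summing over $\omega$ gives
\begin{equation}
Z^\pm=\sum_{\tau\in\{-1,+1\}^{D_2}}\exp\Big[\delta\sum_{x\in D_2}\tau_x+4\sum_{\{x,y\}\in E_2}J_{xy}1\{\tau_x=\tau_y\}\Big],
\end{equation}
again with $\tau=\pm1$ on $R$. Only the terms from $F$ depend on the sign, so
\begin{equation}\label{eqratio}
Z^+/Z^-\leq\exp\Big[4\sum_{e\in F}J_e\Big].
\end{equation}

Let $\cC_2$ be the set of vertices of $D_2$ joined to $R$ by an open path in $E_2$. Keeping $\omega$ and reversing $\tau$ on $\cC_2$ is a bijection from the support of $W^-$ onto that of $W^+$, and it multiplies the weight by $e^{2\delta|\cC_2|}$. Thus
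\begin{equation}\label{eqmoment}
\EE\big[e^{2\delta|\cC_2|}\,\big|\,s,\ \mathcal{R}=R\big]=Z^+/Z^-.
\end{equation}
An open path from a vertex of $A$ to $\partial\Lambda$ uses only edges of $E_2$ up to its first visit to $R$. So $\cC\cap A\subseteq\cC_2$, and \eqref{eqratio}, \eqref{eqmoment} and Jensen's inequality yield
\begin{equation}
\delta\,\EE\big[|\cC\cap A|\,\big|\,s,\mathcal{R}\big]\leq2\sum_{\{x,y\}\in E:\,x\in A,\,y\notin A}J_{xy}1\{y\in\mathcal{R}\}.
\end{equation}
Since $\mathcal{R}\subseteq\cC\cup\partial\Lambda$, taking expectations proves the lemma.
\end{proof}

\section{Comparison of boundary conditions}\label{seccomp}

\subsection{The lattice $\Z^d$}
We first apply Lemma \ref{lemiso} to nested boxes.

\begin{lemma}\label{lembox}
Let $G=\Z^d$ and $\Lambda_L(x)\subseteq\Lambda$. Then for $0\leq r\leq L$,
\begin{equation}
\sum_{y\in\Lambda_r(x)}p(y)\leq\Big(1+\frac{\delta}{2\beta}\Big)^{-(L-r)}\sum_{y\in\Lambda_L(x)}p(y).
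\end{equation}
In particular, $p(x)\leq\varepsilon_L(\delta)$.
\end{lemma}

\begin{proof}
Let $g(r)$ denote the left side. Each vertex of $\partial\Lambda_r(x)$ lies in $\Lambda_{r+1}(x)$ and has exactly one neighbor in $\Lambda_r(x)$. So for $r<L$, Lemma \ref{lemiso} gives $\delta g(r)\leq2\beta\,[g(r+1)-g(r)]$. Iterating proves the first claim. For the second, take $r=0$ and use $p\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexp}]
By monotonicity we may assume that $\eta\equiv+1$ and $\eta'\equiv-1$. The theorem then follows from \eqref{eqcompare} and Lemma \ref{lembox}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmunique}]
Letting $\Lambda\uparrow\Z^d$ and then $L\to\infty$ in Theorem \ref{thmexp} gives $\mu_h^+(\cA)\leq\mu^-_{h+\delta}(\cA)$ for each increasing local event $\cA$. This is \eqref{eqdom}. Applied to the shifted fields, it shows that
\begin{equation}\label{eqorder}
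m_x^-(t)\leq m_x^+(t)\leq m_x^-(t')\qquad\text{whenever }t<t'.
\end{equation}
For fixed $x$, the open intervals $(m_x^-(t),m_x^+(t))$, $t\in\R$, are therefore pairwise disjoint, and only countably many of them are nonempty. Taking the union over $x$, we see that the coexistence set is countable.

To prove \eqref{eqrate}, apply Theorem \ref{thmexp} twice with $\cA=\{\sigma_0=+1\}$:
\begin{align}
\langle\sigma_0\rangle^{h+t}_{\Lambda_L,+}&\leq\langle\sigma_0\rangle^{h+t+\delta}_{\Lambda_L,-}+2\varepsilon_L(\delta)\leq m_0^+(t+\delta)+2\varepsilon_L(\delta),\label{equp}\\
\langle\sigma_0\rangle^{h+t}_{\Lambda_L,-}&\geq\langle\sigma_0\rangle^{h+t-\delta}_{\Lambda_L,+}-2\varepsilon_L(\delta)\geq m_0^+(t-\delta)-2\varepsilon_L(\delta).\label{eqdown}
\end{align}
For $\delta=2(d+1)\beta(\log L)/L$ we have $\varepsilon_L(\delta)=O(1/L)$, and subtracting \eqref{eqdown} from \eqref{equp} gives \eqref{eqrate}. The function $m_0^+$ is nondecreasing, so it is differentiable almost everywhere.
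\end{proof}

For stationary disorder we can average over a box and use \eqref{eqpinfl} in place of $p\leq1$. This removes the logarithm.

\begin{proof}[Proof of Theorem \ref{thmRFIM}]
Let $n\geq1$, $\delta>0$ and $\Lambda=\Lambda_{3n}$, and put
\begin{equation}
q:=p_\Lambda^{h+t,\,h+t+\delta}+p_\Lambda^{h+t-\delta,\,h+t}.
\end{equation}
Arguing as in \eqref{equp} and \eqref{eqdown}, but directly from \eqref{eqcompare}, we get for $x\in\Lambda$
\begin{equation}\label{eqsandwich}
\langle\sigma_x\rangle^{h+t}_{\Lambda,+}-\langle\sigma_x\rangle^{h+t}_{\Lambda,-}\leq m_x^+(t+\delta)-m_x^+(t-\delta)+2q(x).
\end{equation}
If $x\in\Lambda_n$, then $\Lambda\subseteq\Lambda_{4n}(x)$. By monotonicity in the volume and stationarity, the left side of \eqref{eqsandwich} then has expectation at least $I_{4n}(t)$. If $y\in\Lambda_{2n}$, then $\Lambda_n(y)\subseteq\Lambda$, and \eqref{eqpinfl} gives $\Av q(y)\leq I_n(t)$. Lemma \ref{lembox} with $r=n$ and $L=2n$ now shows that
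\begin{equation}
\frac{1}{|\Lambda_n|}\sum_{x\in\Lambda_n}\Av q(x)\leq2^d\Big(1+\frac{\delta}{2\beta}\Big)^{-n}I_n(t)\leq\frac{2^{d+1}\beta}{n\delta}\,I_n(t).
\end{equation}
Choose $\delta=b/n$ with $b:=2^{d+5}\beta$. Averaging \eqref{eqsandwich} over the disorder and over $x\in\Lambda_n$, and using \eqref{eqHolder}, we obtain
\begin{equation}
I_{4n}(t)\leq K(b/n)^\alpha+\tfrac18I_n(t).
\end{equation}
The numbers $a_j:=4^{j\alpha}I_{4^j}(t)$ thus satisfy $a_0\leq2$ and $a_{j+1}\leq4K(1+b)+a_j/2$. They are bounded by $\max\{2,8K(1+b)\}$. Since $I_L(t)$ is nonincreasing in $L$, this proves the first assertion. Finally, $M$ is bounded and nondecreasing, so \eqref{eqHolder} holds with $\alpha=1$ and some $K$ at each point of differentiability, and thus almost everywhere.
\end{proof}

\subsection{General graphs}
On a general graph the boundary cluster cannot be cut along fixed sets, and we count all possible cuts instead. The counting is similar to Pete's argument in the appendix of \cite{CP04}.

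Fix $x\in\Lambda$ and $a\in(0,\kappa]$. Let $\mathcal{B}_n$ be the event that there is a set $A\subseteq D$ with $x\in A$ and $|A|=n$ such that $\tau=-1$ on $A$, the open edges inside $A$ connect it, and at most $an$ open edges have exactly one endpoint in $A$.

\begin{lemma}\label{lemcount}
We have $\PP(\mathcal{B}_n)\leq e^{-\gamma n}$, where $\gamma:=2\delta-4\beta a-a\log(e\kappa/a)$.
\end{lemma}

\begin{proof}
Condition on $s$. Given $(\tau,\omega)\in\mathcal{B}_n$ of positive weight, choose a set $A$ as above by a fixed rule, close the open edges with exactly one endpoint in $A$, and set $\tau=+1$ on $A$. By \eqref{eqW}, this multiplies the weight by at least $e^{2\delta n-4\beta an}$. In the new configuration $A$ is the open cluster of $x$. To recover the old one it is therefore enough to specify which of the at most $\kappa n$ edges leaving $A$ we closed. So each configuration has at most
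\begin{equation}
\sum_{k\leq an}\binom{\kappa n}{k}\leq\Big(\frac{\kappa}{a}\Big)^{an}\Big(1+\frac{a}{\kappa}\Big)^{\kappa n}\leq\Big(\frac{e\kappa}{a}\Big)^{an}
\end{equation}
preimages, and the lemma follows.
\end{proof}

We also need a deterministic fact. Its first step is a form of Vir\'ag's observation \cite{Vir00} that a graph with anchored expansion contains a nonamenable subgraph.

\begin{lemma}\label{lemgeom}
Let $a>\iota(G)$, $x\in V$ and $n_0\geq1$. There exists $n_1<\infty$ such that every connected subgraph $H$ that contains $x$ and has more than $n_1$ vertices contains a set $A\ni x$, connected in $H$, with $n_0\leq|A|\leq n_1$ and $|\partial_HA|\leq a|A|$.
\end{lemma}

\begin{proof}
We first show that an infinite connected $H\ni x$ contains a finite set $A$ with all the stated properties except the upper bound on $|A|$. For finite sets $S$ of vertices of $H$, put $f(S):=a|S|-|\partial_HS|$. Then
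\begin{equation}\label{eqsuper}
f(S\cup T)+f(S\cap T)\geq f(S)+f(T).
\end{equation}
Call $S$ \textbf{full} if $f(S)\geq f(T)$ for all $T\subseteq S$. If $S$ is full, then \eqref{eqsuper} gives $f(T\cup S)\geq f(T)$ for every finite $T$. It follows that finite unions of full sets are full.

We claim that the union $Y$ of all full sets contains every vertex of $H$. Otherwise, deleting $Y$ from $H$ leaves a nonempty graph that is either finite or has Cheeger constant less than $a$. In both cases it contains a finite nonempty set $B$ with fewer than $a|B|$ edges of $H$ to vertices outside $Y\cup B$. Let $S$ be a full set containing all the $H$-neighbors of $B$ in $Y$. Then $f(S\cup B)>f(S)$. A maximizer $T$ of $f$ among the subsets of $S\cup B$ is full, so $T\subseteq Y$ and hence $T\subseteq S$. This gives $f(T)\leq f(S)<f(S\cup B)$, a contradiction.

By the claim, a connected set of $n_0$ vertices containing $x$ lies in some full set $S$. Let $A$ be the component of $x$ in the subgraph of $H$ induced by $S$. Then $|A|\geq n_0$ and $f(A)=f(S)-f(S\setminus A)\geq0$, as required.

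Now suppose that the lemma fails, and let $H_k$ be a counterexample for $n_1=k$. Along a subsequence, each edge of $G$ is eventually always present or always absent in $H_k$. As the degrees are bounded, the component $H$ of $x$ in the limit graph is infinite. Let $A$ be the set just constructed for $H$. For large $k$ in the subsequence, $|A|\leq k$, and $H_k$ and $H$ have the same edges meeting $A$. This contradicts the choice of $H_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmwidth}]
Suppose that $\delta$ exceeds the right side of \eqref{eqwidth}. By continuity, there is $a\in(\iota,\kappa]$ for which the constant $\gamma$ of Lemma \ref{lemcount} is positive. Fix $x$ and $n_0$, take $n_1$ from Lemma \ref{lemgeom}, and let $\Lambda$ contain all vertices within graph distance $n_1$ of $x$. If $x\in\cC$, then the open cluster $H$ of $x$, viewed as a subgraph of $G$, has more than $n_1$ vertices, and $\tau=-1$ on it. The set $A$ given by Lemma \ref{lemgeom} lies in $\Lambda$, so $\mathcal{B}_n$ occurs for some $n\geq n_0$. Hence
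\begin{equation}
p_\Lambda^{h,h+\delta}(x)\leq\sum_{n\geq n_0}e^{-\gamma n}.
\end{equation}
Since $n_0$ is arbitrary, $p_\Lambda^{h,h+\delta}(x)\to0$ as $\Lambda\uparrow V$, and \eqref{eqcompare} gives $\mu_h^+\preceq\mu^-_{h+\delta}$. This proves the upper bound.

For the lower bound, let $H$ be an infinite subgraph with $t_0:=\beta\,i(H)-\frac12\log(4e\kappa)>0$; if there is none, there is nothing to prove. Let $J=\beta$ on the edges of $H$ and $J=0$ elsewhere, and let $h\equiv0$. Fix a vertex $x$ of $H$ and $|t|\leq t_0$. Reversing the spins of a set $A$ shows that, under $P^{h+t}_{\Lambda,+}$, the cluster of minus spins of $x$ in $H$ equals $A$ with probability at most
\begin{equation}
\exp\big[-2\beta|\partial_HA|+2|t||A|\big]\leq(4e\kappa)^{-|A|}.
\end{equation}
At most $(e\kappa)^n$ connected sets of size $n$ contain $x$, so $P^{h+t}_{\Lambda,+}(\sigma_x=-1)\leq1/3$. Together with the symmetric bound for the minus boundary condition, this gives
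\begin{equation}\label{eqPeierls}
m_x^+(t)\geq\tfrac13\quad\text{and}\quad m_x^-(t)\leq-\tfrac13\qquad\text{for }|t|\leq t_0.
\end{equation}
Therefore $\delta_*(G,\beta)\geq2t_0$. Taking the supremum over $H$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmchar}]
If (i) holds, then $\iota(G)=0$, and (ii) follows from Theorem \ref{thmwidth} and monotonicity in $\delta$. Statement (ii) implies \eqref{eqorder}, and hence (iii), as in the proof of Theorem \ref{thmunique}. If (i) fails, choose $H$ with $i(H)>0$ and $\beta$ so large that $t_0>0$. By \eqref{eqPeierls} the coexistence set contains $[-t_0,t_0]$, so (iii) fails.
\end{proof}

\section{Proof of Corollary \ref{cordec}}\label{seccor}

\begin{proof}[Proof of Corollary \ref{cordec}]
For $i=1,2$, let $\Lambda^i:=\bigcup_{x\in\Delta_i}\Lambda_L(x)$ and put
\begin{equation}
u_i:=\Av\,P^h_{\Lambda^i,+}(\cA_i),\qquad v_i:=\Av\,\mu^-_{h+\delta}(\cA_i).
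\end{equation}
The sets $\Lambda^1$ and $\Lambda^2$ are disjoint and no edge joins them. By the Markov property and monotonicity,
\begin{equation}
\mu_h^+(\cA_1\cap\cA_2)\leq P^h_{\Lambda^1,+}(\cA_1)\,P^h_{\Lambda^2,+}(\cA_2).
\end{equation}
The two factors depend on disjoint sets of fields, so the right side has expectation $u_1u_2$. Theorem \ref{thmexp} and the inequality $P^{h+\delta}_{\Lambda^i,-}(\cA_i)\leq\mu^-_{h+\delta}(\cA_i)$ give $u_i\leq v_i+|\Delta_i|\varepsilon_L(\delta)$. As $u_i,v_i\in[0,1]$, we conclude that
\begin{equation}
u_1u_2\leq v_1u_2+|\Delta_1|\varepsilon_L(\delta)\leq v_1v_2+(|\Delta_1|+|\Delta_2|)\,\varepsilon_L(\delta).\qedhere
\end{equation}
\end{proof}

\end{document}
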